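\documentclass[british]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{expl}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\newtheorem{constr}[theo]{Construction}
\newtheorem{rmd}[theo]{Reminder}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
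\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Cyc}{\mathbf{Cyc}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Proj}{\mathbf{Proj}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\rB}{\mathrm B}
\newcommand{\cO}{\mathcal O}
\newcommand{\aut}{\mathrm{aut}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{A Krull--Schmidt theorem for Segal $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the group-completion, under direct sum, of the space of objects
  of any idempotent complete exact $\infty$-category with semiprimary
  endomorphism rings. It differs from the sum of the $K$-theories of the residue
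  skew fields of the indecomposable objects by a term built from Bass's
  Nil-groups. This term vanishes for abelian categories and for vector bundles
  on smooth proper varieties. The main step is a formula, valid for all rings
  and all stable $\infty$-categories, which identifies the fibre of $K\to KH$
  with the homotopy orbits of $NK$ under the monoid $S^1\rtimes\N^\times$. We
  also show that the Segal $K$-theory of all finite spectra is a sum of
  Waldhausen's $A(*)$, of copies of $K(\Z)$, and of $K$-theories of finite
  fields.
\end{abstract}

\section{Introduction and overview}

\subsection{Setting and question}

Direct sum turns the space of objects $\bA^\simeq=\coprod_A\rB\mathrm{Aut}(A)$
of an additive $\infty$-category $\bA$ into an $E_\infty$-algebra. The
associated connective spectrum $K^S(\bA)=\rB^\infty\bA^\simeq$ is the
\emph{Segal $K$-theory} of $\bA$. It records the homology of the automorphism
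groups in $\bA$ after stabilising by all objects. For a space $X$, the Segal
$K$-theory of $\Fun(X,\bA)$ describes the group-completion of the mapping space
$\Map(X,\bA^\simeq)$.

Bianchi and Kranhold \cite{BK} computed this spectrum for the category
$\Mod_\F^\aut=\Fun(S^1,\Mod_\F)$ of finite-dimensional vector spaces with an
automorphism. They found one summand $K(\F[t]/\mathfrak m)$ for each
indecomposable object $\F[t]/\mathfrak m^r$. Their proof depends on the
classification of these objects, but their answer has a shape that makes sense
much more generally.

We write $[A,B]$ for the group of homotopy classes of morphisms. We call $\bA$
\emph{semiprimary} if it is idempotent complete and each ring $[A,A]$ has a
nilpotent ideal with semisimple quotient. The second condition holds, for
example, if these rings are finite, or finite-dimensional over a field. Each
indecomposable object $M$ then has a local endomorphism ring, whose residue skew
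field we call $\Delta_M$. Dividing out the radical gives a map
\[\rho\colon K^S(\bA)\longrightarrow\bigoplus_{M\text{ indecomposable}}K(\Delta_M),\]
where the sum runs over equivalence classes. The Krull--Schmidt theorem says
that $\pi_0\rho$ is bijective. We ask what happens in higher degrees. The map is
not always an equivalence: for projective $\Z/p^2$-modules it is
$K(\Z/p^2)\to K(\F_p)$.

We also consider the $\infty$-category $\Sp^\omega$ of finite spectra, in which
decompositions are not unique. Freyd \cite{Freyd} showed that
$\pi_0K^S(\Sp^\omega)$ is nevertheless free abelian, and we ask for the whole
spectrum.

\subsection{Results}

Our answer to the first question is a fibre sequence
\begin{equation}\label{eq:main}
  \bigl(\tau_{\ge1}NK(\bE)\bigr)_{h\W}\longrightarrow K^S(\bE)
  \overset{\rho}{\longrightarrow}\bigoplus_{M\text{ indecomposable}}K(\Delta_M)
\end{equation}
for every semiprimary exact $\infty$-category $\bE$. Here $NK(\bE)$ is Bass's
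Nil-term for the \emph{Quillen} $K$-theory of $\bE$, so the fibre depends only
on the derived category of $\bE$. The \emph{Witt monoid}
$\W\simeq S^1\rtimes\N^\times$ consists of the self-maps of the circle of
positive degree.

The proof has two steps. The first one, in Section~\ref{sec:witt}, concerns
ordinary algebraic $K$-theory and needs no finiteness hypothesis. Weibel's
homotopy $K$-theory $KH$ is defined using polynomial rings in arbitrarily many
variables. We show that one variable suffices.

\begin{atheo}\label{thm:A}
  For every small stable $\infty$-category $\bC$, the spectrum $NK(\bC)$ carries
  a natural action of $\W$, and there is a natural fibre sequence
  \[NK(\bC)_{h\W}\longrightarrow K(\bC)\longrightarrow KH(\bC).\]
\end{atheo}

This applies to all rings and ring spectra, and to all quasi-compact
quasi-separated schemes. In the second step, in Section~\ref{sec:KS}, we apply
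it to the split exact structure on $\bE$ and compare Nil-terms.

\begin{atheo}\label{thm:B}
  For every semiprimary exact $\infty$-category $\bE$, there is a fibre sequence
  \eqref{eq:main}. In particular, $\rho$ is an equivalence whenever the derived
  category of $\bE$ admits a bounded $t$-structure, for instance if $\bE$ is
  abelian.
\end{atheo}

No knowledge of the indecomposable objects is required, and objects need not be
artinian or noetherian. Here is a geometric instance.

\begin{cor}\label{cor:schemes}
  Let $Y$ be a proper scheme over a field $\F$. Let $\bC$ be $\Coh(Y)$ or
  $D^b(\Coh(Y))$ or, if $Y$ is regular, the category $\Vect(Y)$ of vector
  bundles. Then for every connected space $X$ we have
  \[\rB^\infty\Map(X,\bC^\simeq)\simeq
    \bigoplus_{\substack{M\colon X\to\bC\\\text{indecomposable}}}K(\Delta_M).\]
\end{cor}

For $X=S^1$ and $Y=\mathrm{Spec}(\F)$ this is the main result of \cite{BK}. For
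$X=*$ it says that the automorphism groups of vector bundles on a smooth proper
variety have the same stable homology as their quotients
$\prod_i\GL_{n_i}(\Delta_{M_i})$. In characteristic zero we also identify the
$E_\infty$-ring structure given by the tensor product
(Corollary~\ref{cor:ring}). For such fields, this answers a question from
\cite[\S1.2]{BK}.

Section~\ref{sec:spectra} treats finite spectra. Although their automorphism
groups involve all stable stems, the group-completion has a simple form.

\begin{atheo}\label{thm:C}
  There is an equivalence of spectra
  \[K^S(\Sp^\omega)\simeq A(*)\oplus\bigoplus_{n\in\Z\smallsetminus\{0\}}K(\Z)
    \oplus\bigoplus_{p}\bigoplus_{M}K(\F_M).\]
  Here $A(*)=K(\Sph)$, the index $M$ runs through the indecomposable finite
  $p$-local spectra other than spheres, and $\F_M$ is the residue field of
  $[M,M]$. These fields are finite, and each finite field occurs countably
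  infinitely often.
\end{atheo}

Theorem~\ref{thm:perf} gives similar splittings for perfect modules over any
finite-dimensional algebra, and over ring spectra such as $\mathrm{ku}$,
$\mathrm{tmf}$ or $\mathrm{MU}$. Finally, we obtain the counterpart of \cite{BK}
over the sphere spectrum.

\begin{atheo}\label{thm:D}
  There is a cartesian square of spectra
  \[\begin{tikzcd}
      \rB^\infty\Map(S^1,\Sp^{\omega,\simeq})\ar[r]\ar[d] & K(\Sp^{\omega,\aut})\ar[d]\\
      \displaystyle\bigoplus_{n\in\Z}\bigoplus_{f}\bigoplus_{r\ge1}K(\cO_f)
      \oplus\bigoplus_M K(\F_M)\ar[r] & K(\Perf(\Z)^\aut).
    \end{tikzcd}\]
  Here $f$ runs through the minimal polynomials of algebraic units, $\cO_f$ is
  the ring of integers of $\Q[z]/f$, and the $\F_M$ are finite fields, indexed
  as in Proposition~\ref{prop:spherical}.
\end{atheo}

\subsection{Related work}

The comparison of split and Quillen $K$-theory through effaceable functors goes
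back to Auslander, Sherman \cite{Sherman} and Schlichting \cite{Schlichting},
and it is the main tool of \cite{BK}. We use it in the form given in
\cite{Neeman,Klemenc,SW}. Efimov \cite{Efimov26} has combined this comparison
with Nil-terms, for vector bundles on a cuspidal cubic, to show that his
refinements of the theorem of the heart are sharp.

For modules over an Artin algebra, Theorem~\ref{thm:B} can also be deduced from
Iyama's theorem \cite{Iyama} that each module is a summand of one with
quasi-hereditary endomorphism ring. Our interest is in the general case. Freyd's
computation of $\pi_0$ was extended to other categories by Drozd \cite{Drozd};
the separation into spheres and primary objects in Section~\ref{sec:spectra} is
modelled on their work.

For commutative $\Q$-algebras, both $NK$ and the fibre of $K\to KH$ can be
expressed through cdh-descent for Hochschild and cyclic homology \cite{CHWW}.
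Theorem~\ref{thm:A}, which we have not found in the literature, is an integral
and non-commutative form of the resulting relation. The idea of controlling
iterated Nil-groups by the Farrell--Jones conjecture for $\Z^n$ is due to Davis
\cite{Davis}. For rings, a decomposition of the kind in Lemma~\ref{lem:quadrant}
was conjectured by him and proved by Haesemeyer and Weibel \cite[\S7]{HW}. The
relation between the Witt monoid and cyclic quivers comes from
\cite{BFG,McCandless,AMR}; Lemma~\ref{lem:descent} is a variant without
degeneracies. In a dual direction, Efimov \cite{Efimov25} corepresents
$\mathrm{TR}$ and $\mathrm{TC}$ of connective rings in terms of the affine line
and of $\mathbb A^1$-localisation.

\section{Preliminaries}

\subsection{Nil-terms and homotopy \texorpdfstring{$K$}{K}-theory}

\begin{nota}
  A \emph{localising invariant} is a functor from small stable
  $\infty$-categories to spectra which inverts idempotent completion, takes
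  Verdier sequences to fibre sequences and preserves filtered colimits. An
  example is non-connective $K$-theory $K$ \cite{BGT}.

  For a small $\infty$-category $I$, we put
  $\bC[I]=\bC\otimes\Fun(I^{\mathrm{op}},\Sp)^\omega$, which is covariant in
  $I$. We write $\bC[t]=\bC[\rB\N]$ and $\bC[t^{\pm1}]=\bC[S^1]$. For a
  localising invariant $E$, let $NE(\bC)$ be the fibre of the split surjection
  $E(\bC[t])\to E(\bC)$ given by $t\mapsto0$. Then $NE$ is again a localising
  invariant.
\end{nota}

\begin{rmd}[{\cite{Weibel}, \cite[\S8]{Efimov25}}]\label{rmd:KH}
  Let $\Sph[t]=\Sigma^\infty_+\N$, and let $\Sph[\Delta^\bullet]$ be the bar
  construction for $\Sph\otimes_{\Sph[t]}\Sph$, formed with the augmentations
  $t\mapsto0$ and $t\mapsto1$. Thus $\Sph[\Delta^n]=\Sph[t_1,\dots,t_n]$. The
  realisation $|\Sph[\Delta^\bullet]|$ vanishes, since it is a ring spectrum
  whose $\pi_0$ is $\Z[t]/(t,t-1)$. One defines
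  \[KH(\bC)=|K(\bC\otimes\Perf(\Sph[\Delta^\bullet]))|.\]
  This is a localising invariant, which for rings is Weibel's. We have $NKH=0$,
  because the substitutions $t\mapsto t\,t_j$, with $t_0=0$ and $t_{n+1}=1$,
  form a simplicial homotopy between $t\mapsto0$ and the identity.
\end{rmd}

\begin{rmd}[Bass--Heller--Swan decomposition]\label{rmd:BHS}
  For every localising invariant $E$, the assembly map and the two functors
  $\bC[t]\to\bC[t^{\pm1}]$ given by $t\mapsto t^{\pm1}$ induce an equivalence
  \[\bigl(S^1_+\otimes E(\bC)\bigr)\oplus NE(\bC)\oplus NE(\bC)\simeq E(\bC[t^{\pm1}]),\]
  see \cite{Saunier} and \cite[Thms.\,A, B]{KK}.
\end{rmd}

\begin{rmd}[Regularity]\label{rmd:regular}
  If $\bC$ has a bounded $t$-structure, then $NK_n(\bC)=0$ for $n\ge0$, see
  \cite{BL} and \cite[Cor.\,C]{KK}. If $R$ is a regular noetherian ring, such as
  a skew field or a maximal order, then $NK(R)=0$, and $K(R)\simeq KH(R)$ is
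  connective \cite{Weibel}.
\end{rmd}

\subsection{Additive and Quillen \texorpdfstring{$K$}{K}-theory}

\begin{rmd}\label{rmd:additive}
  For a small additive $\infty$-category $\bA$, let $\St^\oplus(\bA)$ be the
  stable subcategory of $\Fun(\bA^{\mathrm{op}},\Sp)$ generated by the
  connective mapping spectra $\bA(-,A)$. For a localising invariant $E$ we put
  $E^\oplus(\bA)=E(\St^\oplus(\bA))$. This is the filtered colimit, over finite
  sets of objects with sum $A$, of the values of $E$ on the connective ring
  spectra $\bA(A,A)$. If $\bA$ is idempotent complete, then
  $K^S(\bA)\simeq\tau_{\ge0}K^\oplus(\bA)$ \cite[Cor.\,8.1.3]{HS}.
\end{rmd}

\begin{rmd}\label{rmd:Auslander}
  An exact $\infty$-category $\bE$ has a \emph{derived category}, or stable
  hull, $\St(\bE)$ \cite{Klemenc}. It is $D^b(\bE)$ if $\bE$ is an ordinary
  exact category, and $\bE$ itself if $\bE$ is stable. We write $K(\bE)$,
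  $NK(\bE)$ and $KH(\bE)$ for the values on $\St(\bE)$. The functor
  $\St^\oplus(\bE)\to\St(\bE)$ is a Verdier quotient. Its kernel $\Ac(\bE)$
  carries a bounded $t$-structure, whose heart consists of the effaceable
  functors \cite[Cor.\,3.12]{SW}.
\end{rmd}

\subsection{Nilpotent extensions}

\begin{rmd}\label{rmd:low}
  A map $R\to R'$ of connective ring spectra is a \emph{nilpotent extension} if
  it is surjective on $\pi_0$ with nilpotent kernel. It then induces
  isomorphisms on $K_n$ for $n\le0$, and for $n\le1$ if it is bijective on
  $\pi_0$; see \cite[Thm.\,9.53]{BGT} and \cite[Lem.\,2.4]{LT}. The same follows
  for $NK_n$. We call an additive functor $f\colon\bA\to\bB$ a nilpotent
  extension if it is essentially surjective and each $\bA(A,A)\to\bB(fA,fA)$ is
  a nilpotent extension.
\end{rmd}

The following is well known over $\Z$ \cite{Weibel,LT}. We include the argument
since we need it over $\Sph$.

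\begin{lem}\label{lem:nil}
  A nilpotent extension of connective ring spectra induces an equivalence on
  $KH$. Hence a nilpotent extension of additive $\infty$-categories induces an
  equivalence on $KH^\oplus$, and isomorphisms on $NK^\oplus_n$ for $n\le0$.
\end{lem}
\begin{proof}
  Let $I$ be the fibre of $R\to R'$, which is connective. Write
  $R_\bullet=R\otimes\Sph[\Delta^\bullet]$, and similarly for $R'$ and $I$. A
  matrix over $R_n$ is invertible as soon as its image over $R'_n$ is. Therefore
  $\GL_d(R_\bullet)\to\GL_d(R'_\bullet)$ is levelwise surjective on $\pi_0$, and
  its fibre is $\Omega^\infty(I_\bullet^{\oplus d^2})$ as a simplicial space. On
  connective spectra $\Omega^\infty$ commutes with realisations, and
  $|I_\bullet|=0$, so this fibre has contractible realisation. It follows that
  $|\rB\!\GL(R_\bullet)|\simeq|\rB\!\GL(R'_\bullet)|$.

  The natural map $\rB\!\GL(R)\to\Omega^\infty\tau_{\ge1}K(R)$ is a homology
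  equivalence. Thus $|\tau_{\ge1}K(R_\bullet)|\to|\tau_{\ge1}K(R'_\bullet)|$
  induces a homology equivalence of connected infinite loop spaces, and so is an
  equivalence. The truncations $\tau_{\le0}$ agree levelwise by
  Reminder~\ref{rmd:low}. The statement on categories follows by passing to
  filtered colimits.
\end{proof}

\section{Homotopy \texorpdfstring{$K$}{K}-theory and the Witt monoid}
\label{sec:witt}

This section contains the proof of Theorem~\ref{thm:A}. We fix a small stable
$\infty$-category $\bC$.

\subsection{The action on the Nil-term}

\begin{nota}
  Let $\W\subset\Map(S^1,S^1)$ be the monoid of maps of positive degree. Its
  component of degree $a$ is equivalent to the circle of maps
  $z\mapsto\theta z^a$, and we write $w_a$ for $z\mapsto z^a$. We regard $\rB\W$
  as the $\infty$-category of oriented homotopy circles and maps of positive
  degree. A spectrum with $\W$-action is a functor $M\colon\rB\W\to\Sp$, and
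  $M_{h\W}$ is its colimit.

  For $n\ge1$, let $Z_n$ be the free category on an oriented cycle with $n$
  vertices, so $Z_1=\rB\N$. Let $\Cyc$ be the category of all $Z_n$ and of those
  functors which send no non-identity arrow to an identity. Taking classifying
  spaces gives a functor $p\colon\Cyc\to\rB\W$, and the \emph{degree} of a
  morphism is that of its image.
\end{nota}

\begin{lem}\label{lem:descent}
  The functor $p^*\colon\Fun(\rB\W,\Sp)\to\Fun(\Cyc,\Sp)$ is fully faithful. Its
  essential image consists of the functors inverting all morphisms of degree
  one.
\end{lem}
\begin{proof}
  Clearly $p^*$ is conservative and takes values in such functors. By the
  triangle identities, it suffices to show that the counit $p^*p_*F\to F$ is an
  equivalence whenever $F$ inverts the morphisms of degree one.

  We have $(p_*F)(S^1)=\lim_JF$, where $J$ is the category of pairs consisting
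  of $Z\in\Cyc$ and a map $S^1\to|Z|$ of some degree $d\ge1$. For fixed $Z$ and
  $d$, the space of such maps is equivalent to $|Z|$, that is, to the groupoid
  of universal covers of $Z$. Hence $J$ is equivalent to the following ordinary
  category. Its objects are triples $(P,\tau,d)$, where $P$ is a linearly
  ordered set isomorphic to $\Z$, and $\tau$ is a positive translation, so that
  $Z=P/\tau$. A morphism $(P,\tau,d)\to(P',\tau',kd)$ is a strictly increasing
  map $g$ with $g\tau=\tau'^{\,k}g$.

  Let $J_1\subset J$ be the full subcategory given by $d=1$. The inclusion has
  the right adjoint $(P,\tau,d)\mapsto(P,\tau^d,1)$, so
  $\lim_JF\simeq\lim_{J_1}F$. Since $F$ inverts all morphisms of $J_1$, it
  remains to show that $J_1$ is weakly contractible.

  Now $J_1$ is the subcategory of injective maps in the paracyclic category
  $\Lambda_\infty$, and $\Lambda_\infty$ is weakly contractible
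  \cite[App.\,B]{NS}. We apply Quillen's Theorem~A to the inclusion. For
  $Q\in\Lambda_\infty$, an object of the comma category is an equivariant
  monotone map $P\to Q$. Order $P\sqcup Q$ over $Q$ by placing each $q\in Q$
  directly after its fibre. The natural injections
  $P\to P\sqcup Q\leftarrow Q$ then contract the comma category.
\end{proof}

\begin{constr}
  Sending all non-identity arrows of $Z\in\Cyc$ to zero defines a retraction
  $\bC[Z]\to\bC[\mathrm{ob}\,Z]$. It comes from a functor of categories enriched
  in pointed sets, which is natural in $Z$ by our choice of morphisms in $\Cyc$.
  We put
  \[F(Z)=\fib\bigl(K(\bC[Z])\to K(\bC[\mathrm{ob}\,Z])\bigr)
    \simeq\cofib\bigl(K(\bC[\mathrm{ob}\,Z])\to K(\bC[Z])\bigr).\]
  Then $F(Z_1)=NK(\bC)$, and there are natural maps
  $F(Z)\to K(\bC[Z])\to K(\bC[|Z|])$.
\end{constr}

\begin{lem}\label{lem:degreeone}
  The functor $F$ inverts all morphisms of degree one.
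\end{lem}
\begin{proof}
  By two-out-of-three, it suffices to treat a morphism $Z_1\to Z_n$ of degree
  one. This is the inclusion of the full subcategory on one vertex, say $0$. We
  first take $\bC=\Sp^\omega$. In the Verdier quotient of $\bC[Z_n]$ by
  $\bC[Z_1]$, the mapping spectrum between two vertices $i$ and $j$ is the
  cofibre of the composition map
  \[\Sph[Z_n(0,j)]\otimes_{\Sph[t]}\Sph[Z_n(i,0)]\longrightarrow\Sph[Z_n(i,j)].\]
  Both tensor factors are free of rank one, so the cofibre is the free spectrum
  on the paths from $i$ to $j$ which avoid $0$. Tensoring with a general $\bC$,
  we find that the quotient is, up to idempotent completion, $\bC[L]$ for the
  linear order $L$ on the other $n-1$ vertices. By additivity,
  $K(\bC[\mathrm{ob}\,L])\to K(\bC[L])$ is an equivalence. Hence the cofibre of
  $F(Z_1)\to F(Z_n)$ vanishes.
\end{proof}

\begin{constr}\label{constr:action}
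  By Lemmas~\ref{lem:descent} and~\ref{lem:degreeone}, the spectrum $NK(\bC)$
  acquires a $\W$-action, together with an equivariant map
  \[\iota\colon NK(\bC)\longrightarrow K(\bC[S^1]).\]
  Both are natural in $\bC$, and the underlying map of $\iota$ is induced by
  $\bC[t]\to\bC[t^{\pm1}]$. Composing with the map induced by $S^1\to*$, that
  is, with evaluation at $t=1$, we obtain a natural map
  \[\epsilon\colon NK(\bC)_{h\W}\longrightarrow K(\bC).\]
\end{constr}

\begin{lem}\label{lem:vanishing}
  Let $M$ be a spectrum with $\W$-action such that each element of $\pi_*M$ is
  annihilated by some $w_a$. Then $M_{h\W}=0$.
\end{lem}
\begin{proof}
  Consider the right $\W$-space
  \[W_\infty=\colim\bigl(\W\xrightarrow{w_2\circ-}\W\xrightarrow{w_3\circ-}\W
    \xrightarrow{w_4\circ-}\cdots\bigr).\]
  The spectrum $W_{\infty+}\otimes_\W M$ is the telescope of
  $w_2,w_3,w_4,\dots$ acting on $M$, which vanishes by assumption. Since
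  $M_{h\W}=*_+\otimes_\W M$, it suffices to show that the point is a colimit of
  copies of $W_\infty$.

  Call a right $\W$-space \emph{local} if all elements of $\W$ act by
  equivalences. Local objects are closed under colimits, and they are the same
  as spaces with an action of the group-completion $\W^{\mathrm{gp}}$.
  Precomposition with a map of degree $b$ is an equivalence from the component
  of degree $a$ of $\W$ to that of degree $ab$, and $\pi_0W_\infty=\Q_{>0}$.
  Hence $W_\infty$ is local. For local $Y$, the space $\Map_\W(W_\infty,Y)$ is
  the limit of a tower of equivalences ending in $Y$. Thus $W_\infty$ is the
  free local object $\W^{\mathrm{gp}}$, and the point is its colimit over
  $\rB\W^{\mathrm{gp}}$.
\end{proof}

\subsection{Nil-terms in two variables}

\begin{nota}\label{nota:torus}
  Let $T=S^1\times S^1$ and $H=K_*(\bC[T])=K_*(\bC[s^{\pm1},t^{\pm1}])$. Let
  $H_0\subset H$ be the image of the assembly map from $T_+\otimes K(\bC)$. The
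  torus acts on itself by translations. Hence each
  $u\in\Z^2=\pi_1\Sigma^\infty T\subset\pi_1\Sigma^\infty_+T$ defines an
  operator $d_u$ of degree one on $H$, which is additive in $u$. For a primitive
  vector $v\in\Z^2$, let $i_v\colon NK_*(\bC)\to H$ be the composite of $\iota$
  with the map induced by the homomorphism $v\colon S^1\to T$. We put
  \[P_v=\mathrm{im}(i_v)+\sum_{u\in\Z^2}\mathrm{im}(d_ui_v).\]
  The equivariance of $\iota$ has two consequences. First, $d_v$ preserves
  $\mathrm{im}(i_v)$, so that
  $P_v=\mathrm{im}(i_v)+\mathrm{im}(d_{v'}i_v)$ for any basis $(v,v')$ of
  $\Z^2$. Second, if $A$ is an endomorphism of $\Z^2$ and $Av=k\bar v$ with
  $k\ge1$ and $\bar v$ primitive, then $A_*i_v=i_{\bar v}w_k$. Since
  $A_*d_u=d_{Au}A_*$, it follows that
  \begin{equation}\label{eq:rays}
    A_*P_v\subset P_{\bar v}.
  \end{equation}
\end{nota}

\begin{rmd}[Farrell--Jones]\label{rmd:FJ}
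  The assembly map for $K(\bC[T])$ relative to the family of cyclic subgroups of
  $\Z^2$ is an equivalence \cite[Thm.\,1.7]{BKW}. A classifying space for this
  family is obtained from $\mathrm E\Z^2$ by attaching the mapping cylinders of
  $\mathrm E\Z^2\to\mathrm E(\Z^2/C)$ for all maximal cyclic subgroups $C$. As
  in \cite[Thm.\,1]{Davis}, the cofibre of $T_+\otimes K(\bC)\to K(\bC[T])$ is
  therefore
  \[\bigoplus_C\rB(\Z^2/C)_+\otimes
    \cofib\bigl(\rB C_+\otimes K(\bC)\to K(\bC[\rB C])\bigr).\]
  By Reminder~\ref{rmd:BHS}, the assembly map for $T$ is split injective, and
  the cofibre in the display has one summand $NK(\bC)$ for each generator of
  $C$. In our notation,
  \begin{equation}\label{eq:FJ}
    H=H_0\oplus\bigoplus_{v\text{ primitive}}P_v,\qquad
    (i_v,\,d_{v'}i_v)\colon NK_*(\bC)\oplus NK_{*-1}(\bC)\xrightarrow{\ \cong\ }P_v.
  \end{equation}
\end{rmd}

Let $N^2K(\bC)$ be the fibre of $NK(\bC[t])\to NK(\bC)$ at $t=0$, where we use
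$s$ for the variable inside $NK$. It inherits a $\W$-action in the variable $s$.
It is a summand of $K(\bC[s,t])$, and its homotopy groups consist of the classes
which vanish both at $s=0$ and at $t=0$. The map $N^2K(\bC)\to K(\bC[T])$ is
equivariant for the action of $\W$ on the first factor of $T$.

\begin{lem}\label{lem:quadrant}
  The map $N^2K_*(\bC)\to H$ is injective, and its image is the sum of all
  $P_{(a,b)}$ with $a,b>0$.
\end{lem}
\begin{proof}
  We apply Reminder~\ref{rmd:BHS} to $K$ in the variable $s$, and then to $K$
  and $NK$ in the variable $t$. With $e_1,e_2$ the standard basis, this gives
  \[H=H_0\oplus P_{e_1}\oplus P_{-e_1}\oplus P_{e_2}\oplus P_{-e_2}
    \oplus H_{++}\oplus H_{+-}\oplus H_{-+}\oplus H_{--},\]
  where $H_{\pm\pm}$ is the injective image of $N^2K_*(\bC)$ under
  $s\mapsto s^{\pm1}$ and $t\mapsto t^{\pm1}$.

  By equivariance, $d_{e_1}$ preserves $H_{++}$. Exchanging $s$ and $t$
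  preserves $H_{++}$ as well, so $d_{e_2}$, and hence every $d_u$, preserves
  $H_{++}$. For $a,b>0$, substituting $s^at^b$ for the variable of a class in
  $NK_*(\bC)$ gives a class which vanishes at $s=0$ and at $t=0$. Thus
  $\mathrm{im}(i_{(a,b)})\subset H_{++}$, and so $P_{(a,b)}\subset H_{++}$. By
  reflection, the corresponding inclusions hold in the other three open
  quadrants. Comparing with \eqref{eq:FJ}, we see that each $H_{\pm\pm}$ is the
  sum of the $P_v$ in its quadrant.
\end{proof}

\begin{prop}\label{prop:N2}
  The map $N^2K(\bC)_{h\W}\to NK(\bC)$ induced by $\epsilon$ is an equivalence.
\end{prop}
\begin{proof}
  Let $\delta\colon NK(\bC)\to N^2K(\bC)$ substitute $st$ for the variable and
  then project to the summand $N^2K(\bC)$. Its composite with evaluation at
  $s=1$ is the identity on homotopy groups. Let
  \[\tilde\delta\colon\W_+\otimes NK(\bC)\longrightarrow N^2K(\bC)\]
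  be the extension of $\delta$ to the free $\W$-spectrum on the underlying
  spectrum of $NK(\bC)$. The homotopy orbits of the source are $NK(\bC)$, so it
  suffices to show that $\cofib(\tilde\delta)_{h\W}=0$.

  On the component of degree $a$, the map $\tilde\delta$ induces
  $(i_{(a,1)},\,d_{e_1}i_{(a,1)})$ on homotopy groups. The vectors $(a,1)$ and
  $e_1$ form a basis. By \eqref{eq:FJ}, the map $\pi_*\tilde\delta$ is therefore
  injective with image $\bigoplus_{a>0}P_{(a,1)}$, and
  Lemma~\ref{lem:quadrant} gives
  \[\pi_*\cofib(\tilde\delta)=
    \bigoplus_{a,b>0}P_{(a,b)}\Big/\bigoplus_{a>0}P_{(a,1)}.\]
  The element $w_b$ acts by $s\mapsto s^b$, which sends $(a,b)$ to
  $b\cdot(a,1)$. By \eqref{eq:rays} it maps $P_{(a,b)}$ into $P_{(a,1)}$. As
  $\pi_0\W$ is commutative, every element of the quotient is annihilated by some
  $w_b$, and Lemma~\ref{lem:vanishing} applies.
\end{proof}

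\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Let $E$ be the cofibre of $\epsilon\colon NK_{h\W}\to K$. Write $L$ for the
  construction of Reminder~\ref{rmd:KH}, so that $LK=KH$. By
  Proposition~\ref{prop:N2}, $NE$ vanishes on all small stable
  $\infty$-categories. The simplicial spectrum defining $LE$ is thus constant,
  and $E\to LE$ is an equivalence. On the other hand, $L$ commutes with colimits
  and with $N$, so $L(NK_{h\W})\simeq(NKH)_{h\W}=0$. Hence $KH\to LE$ is an
  equivalence too, and $E\simeq KH$ under $K$.
\end{proof}

\section{Segal \texorpdfstring{$K$}{K}-theory of semiprimary categories}
\label{sec:KS}

We now deduce Theorem~\ref{thm:B}. The following form of the argument will be
used again for finite spectra.

\begin{prop}\label{prop:compare}
  Let $\bE$ be an exact $\infty$-category with $NK_n^\oplus(\bE)=0$ for $n\le0$.
  Then there is a fibre sequence, natural in $\bE$,
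  \[\bigl(\tau_{\ge1}NK(\bE)\bigr)_{h\W}\longrightarrow K^\oplus(\bE)
    \longrightarrow KH^\oplus(\bE).\]
  If $\bE$ is idempotent complete and $KH^\oplus(\bE)$ is connective, then
  $K^\oplus(\bE)\simeq K^S(\bE)$.
\end{prop}
\begin{proof}
  Reminder~\ref{rmd:Auslander} gives a $\W$-equivariant fibre sequence
  \[NK(\Ac(\bE))\longrightarrow NK^\oplus(\bE)\longrightarrow NK(\bE).\]
  By Reminder~\ref{rmd:regular}, the first term has no homotopy in degrees
  $\ge0$. The second map is thus bijective on $\pi_n$ for $n\ge1$, and by
  assumption it identifies $NK^\oplus(\bE)$ with $\tau_{\ge1}NK(\bE)$. Now apply
  Theorem~\ref{thm:A} to $\St^\oplus(\bE)$. The last claim holds because
  homotopy orbits preserve connectivity.
\end{proof}

\begin{lem}\label{lem:semiprimary}
  If $\bA$ is semiprimary, then $NK_n^\oplus(\bA)=0$ for $n\le0$, and
  $KH^\oplus(\bA)\simeq\bigoplus_MK(\Delta_M)$.
\end{lem}
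\begin{proof}
  Let $\bar\bA$ be the homotopy category of $\bA$ modulo its radical. By the
  Krull--Schmidt theorem, $\bar\bA\simeq\bigoplus_M\Mod_{\Delta_M}$. The functor
  $\bA\to\bar\bA$, which defines $\rho$, is a nilpotent extension. We conclude
  by Lemma~\ref{lem:nil} and Reminder~\ref{rmd:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  The fibre sequence follows from Proposition~\ref{prop:compare} and
  Lemma~\ref{lem:semiprimary}. If $\St(\bE)$ has a bounded $t$-structure, then
  $\tau_{\ge1}NK(\bE)=0$ by Reminder~\ref{rmd:regular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schemes}]
  We give $\bE=\Fun(X,\bC)$ the pointwise exact structure. It is idempotent
  complete, and $\bE^\simeq=\Map(X,\bC^\simeq)$. For $\bC=\Coh(Y)$ it is abelian
  with finite-dimensional morphism spaces, so Theorem~\ref{thm:B} applies.

  For $\bC=D^b(\Coh(Y))$, the pointwise $t$-structure on $\bE$ is bounded, since
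  $X$ is connected. An endomorphism of $E\in\bE$ which is zero on homology
  objects lifts to a map $\tau_{\ge k}E\to\tau_{\ge k+1}E$ for each $k$. Such
  endomorphisms therefore form a nilpotent ideal of $[E,E]$. The quotient is a
  finite-dimensional algebra, so $\bE$ is semiprimary.

  Finally, let $Y$ be regular and $\bC=\Vect(Y)$. Let $G$ be a coherent sheaf
  with an action of $\pi_1X$, and let $\Lambda\subset\mathrm{End}(G)$ be the
  finite-dimensional algebra generated by this action. Since $Y$ is regular and
  separated, $G$ is a quotient of a vector bundle $V$. It is then an equivariant
  quotient of $\Lambda\otimes_\F V$. Iterating and using regularity, we get a
  finite resolution of $G$ by objects of $\bE$. Hence
  $D^b(\bE)\simeq D^b(\Fun(X,\Coh(Y)))$ has a bounded $t$-structure.
\end{proof}

\begin{cor}\label{cor:ring}
  In Corollary~\ref{cor:schemes}, let $\F$ have characteristic zero, let $Y$ be
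  regular and connected, and put $\bE=\Fun(X,\Vect(Y))$. Then $\bar\bE$ inherits
  a tensor product, and $\rho\colon K^S(\bE)\to K(\bar\bE)$ is an equivalence of
  $E_\infty$-rings. In particular, there is an equivalence of $E_\infty$-rings
  \[K^S(\Mod_\F^\aut)\simeq K(\mathbf{Rep}_\F(\mathrm{SL}_2\times D)),\]
  where $D$ is the $\F$-group of multiplicative type with character module
  $\bar\F^\times$.
\end{cor}
\begin{proof}
  We recall the argument for the first claim from \cite{AK}. The morphisms $f$
  with $\mathrm{tr}(gf)=0$ for all $g$ form a tensor ideal. It contains the
  radical, since nilpotent endomorphisms have trace zero. An ideal strictly
  larger than the radical contains the identity of an indecomposable object,
  whose trace is its rank and hence non-zero. So the radical is a tensor ideal,
  $\bE\to\bar\bE$ is symmetric monoidal, and the equivalence $\rho$ is a map of
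  $E_\infty$-rings.

  Representations of $D$ are vector spaces with a semisimple automorphism.
  Multiplying this automorphism by the action of
  $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ defines a
  symmetric monoidal functor from $\mathbf{Rep}_\F(\mathrm{SL}_2\times D)$ to
  $\Mod_\F^\aut$. It sends the simple object
  $\mathrm{Sym}^{r-1}(\F^2)\otimes\F[t]/\mathfrak m$ to $\F[t]/\mathfrak m^r$,
  and identifies the endomorphism field of the former with the residue field of
  the latter. It thus becomes an equivalence after dividing out the radical.
\end{proof}

\begin{expl}
  The $\infty$-category $\Sp^\omega_{\mathrm{tors}}$ of rationally trivial
  finite spectra is semiprimary. It is the kernel of $\Sp^\omega\to\Perf(\Q)$,
  so its Nil-term is $NK(\Sph)$, which is $1$-connective by
  Reminder~\ref{rmd:low}. As $KH(\Sph)\simeq K(\Z)$, Theorems~\ref{thm:A}
  and~\ref{thm:B} give a fibre sequence
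  \[\fib\bigl(A(*)\to K(\Z)\bigr)\longrightarrow K^S(\Sp^\omega_{\mathrm{tors}})
    \longrightarrow\bigoplus_MK(\F_M).\]
\end{expl}

\section{The case of finite spectra}
\label{sec:spectra}

It remains to prove Theorems~\ref{thm:C} and~\ref{thm:D}. We first need a
substitute for Lemma~\ref{lem:semiprimary}. Let $\bA$ be an additive
$\infty$-category in which all groups $[A,B]$ are finitely generated. We write
$\bA_\Q$ for the category with the same objects and with morphism groups
$[A,B]\otimes\Q$.

\begin{defi}\label{defi:spherical}
  A family $(S_i)_{i\in I}$ of objects of $\bA$ is \emph{spherical} if the
  following hold.
  \begin{enumerate}
  \item In $\bA_\Q$, the $S_i$ are pairwise non-isomorphic, they have local
    endomorphism rings, and every object is a finite sum of them.
  \item The image $\cO_i$ of $[S_i,S_i]$ in the residue skew field of
    $[S_i,S_i]\otimes\Q$ is a maximal order.
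  \item If $S$ is a finite sum of members of the family and $f\in[S,S]$ is a
    torsion element, then $1+f$ is invertible.
  \end{enumerate}
  We write $\bS\subset\bA$ for the full subcategory of these finite sums, and
  $\bA/\bS$ for the homotopy category of $\bA$ modulo the maps which factor
  through $\bS$. By the first condition, the morphism groups of $\bA/\bS$ are
  finite.
\end{defi}

\begin{prop}\label{prop:spherical}
  If $\bA$ has a spherical family, then $NK_n^\oplus(\bA)=0$ for $n\le0$, and
  \[KH^\oplus(\bA)\simeq\bigoplus_{i\in I}K(\cO_i)\oplus\bigoplus_MK(\F_M).\]
  Here $M$ runs through the indecomposable objects of the idempotent completion
  of $\bA/\bS$, and $\F_M$ is the finite residue field of $M$. The summand
  $K(\cO_i)$ is the image of $KH$ of the ring spectrum $\bA(S_i,S_i)$.
\end{prop}
\begin{proof}
  Let $\Psi_i(A)$ be the image of $[S_i,A]$ in the quotient of
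  $[S_i,A]\otimes\Q$ by the radical of $\bA_\Q$. It is an $\cO_i$-lattice, and
  hence projective, as maximal orders are hereditary \cite[\S21]{Reiner}. For
  fixed $A$ it vanishes for almost all $i$. We obtain an additive functor
  $\Psi\colon\bA\to\bigoplus_i\Proj(\cO_i)$ which sends $S_i$ to $\cO_i$.

  For $S\in\bS$, the ring map $[S,S]\to\mathrm{End}(\Psi S)$ is surjective. Its
  kernel maps to the radical of $[S,S]\otimes\Q$, so some power of the kernel
  lies in the torsion ideal. That ideal is finite and, by the third condition,
  contained in the Jacobson radical, so it is nilpotent. Thus $\Psi|_\bS$ is a
  nilpotent extension onto the free modules. By Lemma~\ref{lem:nil}, we have
  $NK_n^\oplus(\bS)=0$ for $n\le0$, and the composite
  \begin{equation}\label{eq:retraction}
    KH^\oplus(\bS)\longrightarrow KH^\oplus(\bA)
    \overset{\Psi}{\longrightarrow}\bigoplus_iK(\cO_i)
  \end{equation}
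  is an equivalence.

  Let $\bB$ be the full subcategory of the Verdier quotient
  $\St^\oplus(\bA)/\St^\oplus(\bS)$ on the objects of $\bA$. In this quotient,
  the mapping spectrum from $A$ to $B$ is the cofibre of the composition map
  $\bA(-,B)\otimes_\bS\bA(A,-)\to\bA(A,B)$. It is connective, and its $\pi_0$ is
  the morphism group in $\bA/\bS$. As $\bB$ generates the quotient, the latter
  is $\St^\oplus(\bB)$. Every localising invariant $E$ therefore has a fibre
  sequence
  \[E^\oplus(\bS)\longrightarrow E^\oplus(\bA)\longrightarrow E^\oplus(\bB).\]
  The idempotent completion of $\bB$ has finite endomorphism rings, so
  Lemma~\ref{lem:semiprimary} applies to it. Taking $E=NK$ gives the first
  claim. For $E=KH$, the sequence splits by \eqref{eq:retraction}.
\end{proof}

For a connective ring spectrum $R$ with $\pi_0R=\Z$ and an $R$-module $S$, we
write $H_*S=\pi_*(\Z\otimes_RS)$. Homology detects equivalences between bounded
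below modules, and their lowest homotopy and homology groups agree.

\begin{lem}\label{lem:lattices}
  Let $R$ be a connective ring spectrum with $\pi_0R=\Z$ and finitely generated
  homotopy groups. Then $\Perf(R)$ has a spherical family $(S_V)$, indexed by
  the indecomposable perfect $R_\Q$-modules $V$, with $S_{R_\Q}=R$.
\end{lem}
\begin{proof}
  Fix $V$. The finite-dimensional $\Q$-algebra $[V,V]$ is local, and by the
  Wedderburn--Malcev theorem it contains a copy of $\Delta_V$. Choose a maximal
  order $\cO_V$ in this copy, with additive generators $a_1,\dots,a_m$. We claim
  that there is a perfect $R$-module $S_V$ with torsion-free homology and with
  rationalisation $V$, to which all $a_j$ lift. For $V=R_\Q$ we take $R$.

  Granting the claim, the first condition of Definition~\ref{defi:spherical} is
  the Krull--Schmidt theorem for $\Perf(R_\Q)$. The image of $[S_V,S_V]$ in
  $\Delta_V$ is an order containing $\cO_V$, which gives the second condition.
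  The third holds since torsion endomorphisms act trivially on torsion-free
  homology.

  To prove the claim, we work in the stable $\infty$-category of $R$-modules
  with $m$ endomorphisms, subject to no relations. Its mapping spectra are the
  fibres of the commutator maps $\hom_R(A,B)\to\hom_R(A,B)^{\oplus m}$. They
  commute with rationalisation if $A$ is perfect over $R$. Let $U$ be an object
  which is perfect over $R_\Q$, and such that each $H_nU$ contains a full
  lattice preserved by the endomorphisms. This holds for $(V,a_1,\dots,a_m)$,
  because $\cO_V$ is an order. We show that $U\simeq S_\Q$ for an object $S$
  which is perfect over $R$ and has torsion-free homology, by induction on the
  number of non-zero homology groups of $U$.

  If there are none, take $S=0$. Otherwise let $H_nU=\pi_nU$ be the lowest one,
  and let $L$ be an invariant full lattice in it. The integer matrices acting on
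  $L$ give endomorphisms of $P=L\otimes\Sigma^nR$. The map $P\to U$ defined by
  $L\subset\pi_nU$ commutes with each endomorphism up to homotopy. As there are
  no relations, any choice of homotopies makes it a morphism.

  The cofibre of $P_\Q\to U$ has the homology of $U$ with $H_n$ removed, so by
  induction it is of the form $S'_\Q$. A non-zero multiple of the connecting map
  $S'_\Q\to\Sigma P_\Q$ is the rationalisation of a morphism
  $e\colon S'\to\Sigma P$. Then $S=\fib(e)$ has rationalisation $U$. Moreover,
  $H_*(e)$ is rationally zero with torsion-free target, hence zero. Thus $H_*S$
  is an extension of $H_*S'$ by $H_*P$, and so is torsion-free.
\end{proof}

\begin{theo}\label{thm:perf}
  Let $R$ be a connective ring spectrum.
  \begin{enumerate}
  \item If $\Perf(R)$ is semiprimary, then
    $K^S(\Perf(R))\simeq K(R)\oplus\bigoplus_MK(\Delta_M)$, where $M$ runs
    through the indecomposable perfect modules which are not summands of $R$.
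  \item If $\pi_0R=\Z$ and all $\pi_nR$ are finitely generated, then
    \[K^S(\Perf(R))\simeq K(R)\oplus\bigoplus_{V\not\simeq R_\Q}K(\cO_V)
      \oplus\bigoplus_MK(\F_M),\]
    with $V$ and $\cO_V$ as in Lemma~\ref{lem:lattices}, and $M$ as in
    Proposition~\ref{prop:spherical}.
  \end{enumerate}
\end{theo}
\begin{proof}
  Proposition~\ref{prop:compare} applies to $\Perf(R)$, by
  Lemma~\ref{lem:semiprimary} in the first case, and by
  Proposition~\ref{prop:spherical} and Lemma~\ref{lem:lattices} in the second.
  By Reminder~\ref{rmd:low}, it also applies to the split exact subcategory
  $\Proj(R)$ of finitely generated projective modules. Both have derived
  category $\Perf(R)$. Hence the vertical fibres agree in the square
  \[\begin{tikzcd}
      K(R)\ar[r]\ar[d] & K^\oplus(\Perf(R))\ar[d]\\
      KH(R)\ar[r] & KH^\oplus(\Perf(R)),
    \end{tikzcd}\]
  and so do the horizontal cofibres. The upper map is split by the comparison
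  map to Quillen $K$-theory. The lower map is the inclusion of the summands
  indexed by the indecomposable summands of $R$ in the first case, and of the
  summand indexed by $R_\Q$ in the second.
\end{proof}

\begin{lem}\label{lem:fields}
  For every prime $p$ and every $d\ge1$, there is a finite $p$-torsion spectrum
  $Y$ with a surjective ring homomorphism $[Y,Y]\to\F_{p^d}$.
\end{lem}
\begin{proof}
  Let $S^0\xrightarrow{i}C\xrightarrow{q}S^1$ be the cofibre sequence of the mod
  $p$ Moore spectrum, and put $k=2p-3$. Let $\alpha\in\pi_k\Sph$ be the element
  of order $p$ detected by the Steenrod operation $P^1$, which for $p=2$ means
  $\mathrm{Sq}^2$. Choose an extension $\bar\alpha\colon\Sigma^kC\to S^0$ and a
  lift $\tilde\alpha\colon S^{k+1}\to C$, and consider the maps
  \[u=i\circ\bar\alpha,\quad v=\tilde\alpha\circ\Sigma^kq\colon\quad\Sigma^kC\to C.\]
  In the mod $p$ cohomology of the cone of $u$, the operation $P^1$ is non-zero
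  on $H^0$ and zero on $H^1$. For the cone of $v$, it is the other way round.

  Let $\theta$ be an integral $d\times d$ matrix whose characteristic polynomial
  is irreducible modulo $p$. Let $Y$ be the cone of
  $u\otimes1+v\otimes\theta\colon\Sigma^kC^{\oplus d}\to C^{\oplus d}$. Its
  cohomology is $\F_p^d$ in each of the degrees $0$, $1$, $k+1$ and $k+2$. The
  operation $P^1$ on such a cone depends additively on the attaching map. Hence
  $\beta P^1\colon H^0Y\to H^{k+2}Y$ is bijective, and
  $(\beta P^1)^{-1}P^1\beta$ acts on $H^0Y$ as a unit multiple of the transpose
  $\theta^\top$.

  Every self-map of $Y$ therefore acts on $H^0Y$ through the commutant of
  $\theta^\top$, which is $\F_p[\theta^\top]\cong\F_{p^d}$. Since $\theta$
  commutes with the attaching map, it induces a self-map of $Y$ acting as
  $\theta^\top$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  We apply Theorem~\ref{thm:perf} to $R=\Sph$, with the spherical family
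  $(S^n)_{n\in\Z}$. The idempotent completion of $\Sp^\omega/\bS$ is the direct
  sum of its $p$-primary parts. The $p$-primary part is the idempotent
  completion of the category of finite $p$-local spectra modulo the maps which
  factor through wedges of spheres. Every finite $p$-local spectrum is a finite
  sum of spectra with local endomorphism rings \cite[\S\S3--4]{Drozd}. So this
  quotient is already idempotent complete, and its indecomposable objects are
  the indecomposable spectra other than spheres, with unchanged residue fields.
  This gives the stated decomposition.

  There are only countably many finite spectra. The spectrum $Y$ from
  Lemma~\ref{lem:fields} has an indecomposable summand with residue field
  $\F_{p^d}$. It is not a sphere, and its suspensions are pairwise inequivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
  Let $\bE=\Sp^{\omega,\aut}$, and write $z$ for the automorphism. Each object
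  $E$ is a perfect $\Sph[z^{\pm1}]$-module, being the cofibre of a self-map of
  $\Sph[z^{\pm1}]\otimes E$. Let $U\subset\Z[z]$ be the multiplicative set of
  monic polynomials with constant term $\pm1$. A perfect
  $\Sph[z^{\pm1}]$-module is a finite spectrum if and only if its total integral
  homology is finitely generated over $\Z$. This happens if and only if the
  homology is annihilated by an element of $U$. Thus $\bE$ is the kernel of the
  localisation
  \[\Perf(\Sph[z^{\pm1}])\longrightarrow\Perf(U^{-1}\Sph[z^{\pm1}]),\]
  and the same holds over $\Z$. The rings $\Z[z^{\pm1}]$ and
  $U^{-1}\Z[z^{\pm1}]$ are regular noetherian. By Reminder~\ref{rmd:low}, the
  Nil-terms of the two ring spectra vanish in degrees $\le1$, so $NK(\bE)$ is
  $1$-connective. By Lemma~\ref{lem:nil}, we have
  $KH(\bE)\simeq K(\Perf(\Z)^\aut)$.

  Next we construct a spherical family. The morphism groups of $\bE$ are
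  finitely generated, and $\bE_\Q$ embeds fully faithfully into the derived
  category of the principal ideal domain $\Q[z^{\pm1}]$. Each object becomes a
  sum of modules $\Sigma^n\Q[z]/f^r$ with $f\in U$ irreducible. Let
  $\lambda\in\cO_f$ be the class of $z$, which is a unit. Let $S_{n,f,r}$ be a
  wedge of $n$-spheres with homology $\cO_f[x]/x^r$, on which $z$ acts as
  $\lambda+x$. Since $f'(\lambda)\ne0$, its rationalisation is
  $\Sigma^n\Q[z]/f^r$.

  Multiplication by an element of $\cO_f$ commutes with $z$ up to homotopy, and
  so lifts to an endomorphism in $\bE$. The order attached to $S_{n,f,r}$ is
  therefore $\cO_f$. Since the homology is torsion-free, the third condition of
  Definition~\ref{defi:spherical} holds as well.

  By Proposition~\ref{prop:spherical}, $KH^\oplus(\bE)$ is the lower left corner
  of the asserted square, and Proposition~\ref{prop:compare} applies to $\bE$.
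  It shows that $K^\oplus(\bE)\simeq K^S(\bE)$, and that the fibre of
  $K^\oplus(\bE)\to KH^\oplus(\bE)$ maps by an equivalence to $NK(\bE)_{h\W}$.
  By Theorem~\ref{thm:A}, the latter is the fibre of $K(\bE)\to KH(\bE)$.
\end{proof}

\begin{thebibliography}{CHWW}\footnotesize
\bibitem[AK]{AK} Y.~Andr\'e and B.~Kahn. Nilpotence, radicaux et structures
  mono\"idales. With an appendix by P.~O'Sullivan. \emph{Rend. Sem. Mat. Univ.
    Padova} 108 (2002).
\bibitem[AMR]{AMR} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum. Symmetries of the
  cyclic nerve. arXiv:2405.03897.
\bibitem[BFG]{BFG} D.~Burghelea, Z.~Fiedorowicz, and W.~Gajda. Power maps and
  epicyclic spaces. \emph{J. Pure Appl. Algebra} 96 (1994).
\bibitem[BGT]{BGT} A.~J.~Blumberg, D.~Gepner, and G.~Tabuada. A universal
  characterization of higher algebraic $K$-theory. \emph{Geom. Topol.} 17
  (2013).
\bibitem[BK]{BK} A.~Bianchi and F.~Kranhold. Segal $K$-theory of vector spaces
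  with an automorphism. arXiv:2407.01482.
\bibitem[BKW]{BKW} U.~Bunke, D.~Kasprowski, and C.~Winges. On the Farrell--Jones
  conjecture for localising invariants. arXiv:2111.02490.
\bibitem[BL]{BL} R.~Burklund and I.~Levy. On the $K$-theory of regular
  coconnective rings. arXiv:2112.14723.
\bibitem[CHWW]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker, and C.~Weibel.
  Bass' $NK$ groups and cdh-fibrant Hochschild homology. \emph{Invent. Math.}
  181 (2010).
\bibitem[Dav]{Davis} J.~F.~Davis. Some remarks on Nil groups in algebraic
  $K$-theory. arXiv:0803.1641.
\bibitem[Dro]{Drozd} Yu.~A.~Drozd. On $K_0$ of locally finite categories.
  arXiv:2005.14568.
\bibitem[Efi25]{Efimov25} A.~I.~Efimov. Rigidity of the category of localizing
  motives. Preprint, 2025.
\bibitem[Efi26]{Efimov26} A.~I.~Efimov. Theorem of the heart for Weibel's
  homotopy $K$-theory. arXiv:2603.08653.
\bibitem[Fre]{Freyd} P.~Freyd. The Grothendieck group for stable homotopy is
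  free. \emph{Bull. Amer. Math. Soc.} 73 (1967).
\bibitem[HS]{HS} F.~Hebestreit and W.~Steimle. Stable moduli spaces of hermitian
  forms. arXiv:2103.13911.
\bibitem[HW]{HW} C.~Haesemeyer and C.~Weibel. Module structure of the $K$-theory
  of polynomial-like rings. arXiv:2209.04029.
\bibitem[Iya]{Iyama} O.~Iyama. Finiteness of representation dimension.
  \emph{Proc. Amer. Math. Soc.} 131 (2003).
\bibitem[KK]{KK} D.~Kirstein and C.~Kremer. A twisted Bass--Heller--Swan
  decomposition for localising invariants. arXiv:2410.22877.
\bibitem[Kle]{Klemenc} J.~Klemenc. The stable hull of an exact
  $\infty$-category. arXiv:2010.04957.
\bibitem[LT]{LT} M.~Land and G.~Tamme. On the $K$-theory of pullbacks.
  \emph{Ann. of Math.} 190 (2019).
\bibitem[McC]{McCandless} J.~McCandless. On curves in $K$-theory and TR.
  arXiv:2102.08281.
\bibitem[Nee]{Neeman} A.~Neeman. A counterexample to vanishing conjectures for
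  negative $K$-theory. \emph{Invent. Math.} 225 (2021).
\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze. On topological cyclic homology.
  \emph{Acta Math.} 221 (2018).
\bibitem[Rei]{Reiner} I.~Reiner. \emph{Maximal orders}. Academic Press, 1975.
\bibitem[Sau]{Saunier} V.~Saunier. The fundamental theorem of localizing
  invariants. \emph{Ann. K-Theory} 8 (2023).
\bibitem[Sch]{Schlichting} M.~Schlichting. Negative $K$-theory of derived
  categories. \emph{Math. Z.} 253 (2006).
\bibitem[She]{Sherman} C.~Sherman. On the homotopy fiber of the map
  $BQ\mathcal A^\oplus\to BQ\mathcal A$ (after M.~Auslander). \emph{Contemp.
    Math.} 83 (1989).
\bibitem[SW]{SW} V.~Saunier and C.~Winges. On exact categories and their stable
  envelopes. arXiv:2502.03408.
\bibitem[Wei]{Weibel} C.~A.~Weibel. Homotopy algebraic $K$-theory.
  \emph{Contemp. Math.} 83 (1989).
\end{thebibliography}

\end{document}
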